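# Jamming coverage of sedimenting Brownian particles beyond the superposition approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hard particles that diffuse, sediment and adsorb irreversibly on a line, at large gravitational Péclet number $N$. Particles that fail to adsorb are withdrawn after a finite time. We prove that the jamming coverage of the full many-body model is given by an explicit integral, with an error exponentially small in $N$. No independence of gaps is assumed. The integral involves only the distance at which a particle lands from a single fixed sphere, and we obtain the distribution of this distance to two orders, in every dimension. The result for the line is $\theta_\infty=\theta^{BD}_\infty-c_1N^{-2/3}+c_2N^{-4/3}+O(N^{-2})$, with exact expressions for $c_1\approx0.244$ and $c_2\approx0.283$.

## I. Introduction

Colloidal particles often stay where they first reach a surface. The adsorbed layer then grows until it jams, at a coverage $\theta_\infty$ that depends on how the particles are transported.

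On a line, two idealized models are solvable. In random sequential adsorption, trial positions are uniform and overlapping trials are rejected [2]. In ballistic deposition (BD), a falling particle rolls over those already present, and the coverage is $\theta_\infty^{BD}=0.80865\ldots$ [3,4]. Models with Brownian motion are harder, because a diffusing particle can reach any gap. They have been studied by simulation [5,6] and by approximations that treat each gap separately [7]; see Ref. [8] for a review.

Faraudo and Bafaluy [1] analyzed diffusion and sedimentation together. For large gravity they found

$$\theta_\infty\simeq\theta_\infty^{BD}-0.2445\,N^{-2/3}.\tag{1}$$

Their derivation assumes that gaps fill independently and that the effects of two neighbors superpose. It uses a formal boundary layer equation, solved numerically, and replaces the solution by a step function. Later work treated density expansions of the kinetics [9] and cooperative effects of trapped particles [10]. We know of none that removes these approximations or goes beyond the order of Eq. (1).

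Our aim is to do both. We bound the many-body corrections by $Ce^{-cN}$, uniformly in the length of the line, and compute the next term of Eq. (1). We also prove that the one-particle scaling function is the same in all dimensions, as argued in Ref. [1], and show that its first correction is not.

Several ingredients are borrowed. The boundary layer scales and the subtraction of the clean-surface solution come from Ref. [1]. The limiting boundary layer equation has been solved in other contexts: it describes time-dependent queues [11] and the maximum of a Brownian motion minus a parabola [12,13]. Stream functions for the transport equation are known in soil physics [14], where flow past a circular obstacle has also been studied [15]. Expansions at a grazing boundary go back to Fock [16]. Our gap recursion is solved by Rényi's method [2] and generalizes the solution of Ref. [3].

Section II defines the model. Section III studies the adsorption probability, first with one adsorbed particle and then with arbitrarily many. Section IV derives the coverage. The two appendices contain the boundary layer analysis and the estimates on trajectories.

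## II. Description of the Model

We use the units of Ref. [1]: the particle diameter and the diffusion coefficient are one, and the sedimentation velocity is $N$ (denoted $N_g$ there). The adsorbing line $z=0$ is periodic with length $L$. Each adsorbed particle excludes the centers of the others from a circle of radius one.

Particles are launched one at a time, with uniform horizontal position, from a fixed height $z_0>1$. The probability density of the moving center obeys

$$\partial_tP=-\nabla\cdot\vec J,\qquad \vec J=-\nabla P-NP\hat z,\tag{2}$$

with no flux through the exclusion circles and $P=0$ at $z=0$. Equivalently,

$$d\vec r=-N\hat z\,dt+d\vec w+\vec n\,d\Lambda .\tag{3}$$

Here $\vec w$ is a Brownian motion with variance $2t$ per component, $\vec n$ is the normal pointing into the fluid, and $\Lambda$ increases only during contact. Equation (3) has a unique solution for each continuous $\vec w$ in a domain satisfying uniform exterior sphere and cone conditions [17]. These hold unless two circles are tangent, which has probability zero.

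Neighboring centers $a<b$ bound a gap of length $h=b-a-1$. It can receive a particle if $h>1$, and we call it *wide* if $h>2$.

A particle falling into a gap with $h<1$ is trapped for a long time. The simulations of Ref. [1] discard it after a maximal residence time. We adopt the following rule: **a particle that has not adsorbed is withdrawn at some time between $1$ and $e^{\kappa N}$ after its launch.** The absolute constant $\kappa>0$ is fixed in Appendix B. The withdrawal time may depend on the trajectory and on the current configuration.

Every gap with $h>1$ is eventually filled. We write $\theta_\infty(L,N)$ for the expected final number of particles divided by $L$. Throughout, $N$ is large. The positive constants $C$ and $c$ do not depend on $N$, $L$, the configuration or the withdrawal rule.

## III. Adsorption Probability

### A. One adsorbed particle

In this subsection the surface is infinite and has any dimension $d\ge1$. Fix one sphere at the origin. Release a particle on the upper half of its exclusion sphere, with uniform horizontal projection, and follow it until it adsorbs. Let $1+\delta$ be its final distance from the origin. For $d=1$, the density of $1+\delta$ is the excess adsorption density $\rho^{(1)}$ of Ref. [1].

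Let $\beta_t$ be a one-dimensional Brownian motion with variance $2t$, and define

$$Y=\max_{t\ge0}\,(\beta_t-t^2/2),\qquad G(\sigma)={\rm Prob}(Y>\sigma).$$

The variable $2^{-2/3}Y$ is the one-sided maximum studied in Ref. [13], where it is shown that

$$G(\sigma)=\frac{{\rm Ai}(2^{-1/3}\sigma)}{{\rm Ai}(0)}+\sum_{k\ge1}\frac{\pi{\rm Hi}(a_k)+1/a_k}{{\rm Ai}'(a_k)}\,{\rm Ai}(a_k+2^{-1/3}\sigma).\tag{4}$$

The $a_k$ are the zeros of ${\rm Ai}$, ${\rm Hi}$ is Scorer's function, and the series can be differentiated termwise. We need three constants:

$$A=\langle Y\rangle=1.10408\ldots,\qquad B=\langle Y^2\rangle=2.7788\ldots,\qquad f_0=-G'(0)\approx0.6158 .$$

The first two are rescalings of the moments given in Ref. [13], and the third follows from Eq. (4).

**Proposition 1.** *Let $\epsilon=N^{-1/3}$. For fixed $d$, uniformly in $\sigma\ge0$,*

$${\rm Prob}[\ln(1+\delta)>\epsilon^2\sigma]=G(\sigma)+\epsilon^2G_1(\sigma)+O(\epsilon^4e^{-\sigma/2}),\tag{5}$$

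$$G_1=\tfrac7{15}\sigma^2G'+d\,\sigma G-\tfrac8{15}\sigma G'''-\left(d+\tfrac{28}{15}\right)G''.$$

The proof is in Appendix A, which also shows that $G$ and its derivatives decay faster than any exponential.

To obtain the moments of $\delta$, multiply Eq. (5) by the derivative of $(e^{\epsilon^2\sigma}-1)^k$ and integrate over $\sigma>0$. We have $\int G=A$, $\int\sigma G=B/2$, $\int\sigma^2G'=-B$ and $\int G''=-\int\sigma G'''=f_0$. Therefore

$$\langle\delta\rangle=A\epsilon^2+A_d\,\epsilon^4+O(\epsilon^6),\qquad\langle\delta^2\rangle=B\epsilon^4+O(\epsilon^6),\qquad\langle\delta^3\rangle=O(\epsilon^6),\tag{6}$$

$$A_d=\left(\tfrac d2+\tfrac1{30}\right)B-\left(d+\tfrac43\right)f_0 .\tag{7}$$

The scaling function that Ref. [1] computed numerically is thus $-G'$, and the estimate $1.106$ for its first moment is replaced by $A$. The dimension first enters through $A_d$, with $A_1\approx0.045$ and $A_2\approx0.82$.

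### B. Arbitrary configurations

From now on $d=1$. For a given configuration, let $\mu(dx)/L$ be the probability that the next launched particle adsorbs in $dx$. Put $\bar\delta=\min(\delta,1/2)$.

On each wide gap, with bounding centers $a<b$, define a reference measure $\mu_*$ as the sum of three terms: length measure on $(a+1,b-1)$, the distribution of $a+1+\bar\delta$, and the distribution of $b-1-\bar\delta$. Its mass on that gap is $h+1$.

**Proposition 2.** *For every nonempty configuration, the total variation of $\mu-\mu_*$ on the union of the wide gaps is at most $CLe^{-cN}$.*

We use the following facts, proved in Appendix B.

**Lemma.** *There is an event $Q$, depending only on $\vec w$ and of probability at least $1-Ce^{-cN}$, on which the following hold. For any configuration and any particle started on an exclusion circle, until adsorption or time $e^{\kappa N}$:*

*(a) During a time interval without contact, the particle moves at most $0.01$ horizontally and rises at most $0.01$.*

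*(b) Once its height is at most $0.9$, it never reaches height $1$.*

*Moreover:*

*(c) If there is only one circle, the particle adsorbs before time $1/2$ with probability at least $1-Ce^{-cN}$.*

In particular, (a) and (c) give ${\rm Prob}(\delta>0.01)\le Ce^{-cN}$.

*Proof of Proposition 2.* For any allowed rule, $\mu$ lies between the measures for the fixed lifetimes $1$ and $e^{\kappa N}$. It suffices to treat these two cases.

*Step 1: an exact decomposition.* Launch unit mass per unit length, and write $P=P^{(0)}+P^{(1)}$, where $P^{(0)}(z,t)$ is the solution for a clean line. By the method of images, its downward flux at a height $0\le z\le1$ is

$$j(z,t)=\frac{e^{-(z_0-z-Nt)^2/4t}}{2t\sqrt{4\pi t}}\Big[z_0-z+Nt+(z_0+z-Nt)e^{-z_0z/t}\Big]>0 .$$

The integral of $j$ over all times is one. Its integral over $t>1/2$ is the probability of being above $z$ at time $1/2$, which is at most $Ce^{-cN}$.

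Let $e(x)$ be the upper envelope of the circles. The function $P^{(1)}$ solves Eq. (2), and vanishes initially and on the adsorbing line. Its flux into the fluid through the envelope is $jn_z$ per unit arc length, which is $j$ per unit horizontal length. So $P^{(1)}$ describes reflected particles released at $(x,e(x))$ at rate $j(e(x),t)\,dx$.

Up to an error $CLe^{-cN}$, the measure $\mu$ is therefore the sum of two parts. One is length measure on the available part of the line. The other is the landing measure of particles released on the envelope with unit horizontal density, each with a remaining lifetime between $1/2$ and $e^{\kappa N}$.

*Step 2: comparison with one circle.* Take a particle released on the circle centered at $a$. Compare it with a particle that has the same starting point and the same noise, but sees only this circle. Assume that $Q$ occurs and that the second particle adsorbs before time $1/2$.

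At heights of $0.9$ or more, different circles are more than $0.12$ apart horizontally. By (a), the two paths coincide until their height is first at most $0.9$. They are then over one of the two gaps adjacent to $a$. The vertical line through a center can be crossed only at height one or more. By (b), the first path stays over this gap and the second stays on the same side of $a$.

If this gap is not wide, the first particle does not land in any wide gap. If it is wide, (a) keeps the second path within horizontal distance $1.01$ of $a$. There it meets no other circle, so the two paths coincide until adsorption.

*Step 3: summation.* The envelope omits those points of a circle that lie inside another circle. Such points have height at most $\sqrt3/2<0.9$ and lie over a gap with $h<1$. By (b), a particle released there in the one-circle problem lands on the side of that gap, except with probability $Ce^{-cN}$. Including these points therefore changes the landing measure on the side of a wide gap by at most $Ce^{-cN}$ per circle.

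Releasing particles from the whole upper semicircle produces the distributions of $a\pm(1+\delta)$, each with mass one. We may replace $\delta$ by $\bar\delta$ at a further cost $Ce^{-cN}$. There are at most $L$ circles, and the proposition follows. ∎

## IV. Coverage at the Jamming Limit

### A. Reduction to the one-particle problem

Define

$$F(t)=\exp\left[-2\int_0^t\frac{1-e^{-s}}s\,ds+2\int_0^te^{-s}\langle e^{-s\delta}\rangle\,ds\right],\qquad\Theta(N)=\int_0^\infty(1+2t)e^{-2t}F(t)\,dt.\tag{8}$$

Setting $\delta=0$ gives a function $F_{BD}$ and the ballistic coverage of Ref. [3].

**Theorem 1.** *For every allowed withdrawal rule,*

$$|\theta_\infty(L,N)-\Theta(N)|\le C\left(e^{-cN}+1/L\right).\tag{9}$$

*Proof.* We first solve the model in which gaps fill independently according to $\mu_*$. We then use its solution to build a quantity that is almost conserved, on average, by the true dynamics.

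*Step 1: the recursion.* Set $M(h)=0$ for $h\le1$. For $h>1$, define $M$ by

$$(h+1)M(h)=h+1+2\int_0^{h-1}M(y)\,dy+2\langle M(h-1-\bar\delta)\rangle.\tag{10}$$

Then $M=1$ on $(1,2]$, and induction over unit intervals gives $0\le M(h)\le h$ for $h\ge0$.

Let $S(h)=\int_0^hM$. These bounds and Eq. (10) give $|M(h)-2S(h)/h|\le3$ for $h>1$. Hence $|(S/h^2)'|\le3/h^2$, and $S/h^2$ lies within $3/h$ of its limit, which we call $\bar\Theta/2$. It follows that

$$|M(h)-\bar\Theta h|\le9\qquad(h\ge0).\tag{11}$$

The Laplace transform $\hat M(s)$ satisfies

$$-\hat M'+\hat M=e^{-s}\,\frac{1+2s}{s^2}+2e^{-s}\left(\frac1s+\langle e^{-s\bar\delta}\rangle\right)\hat M .$$

An integrating factor is $s^2e^{-s}\bar F(s)$, where $\bar F$ is $F$ with $\bar\delta$ in place of $\delta$. Integration from $s$ to infinity gives

$$s^2e^{-s}\bar F(s)\hat M(s)=\int_s^\infty(1+2t)e^{-2t}\bar F(t)\,dt .$$

As $s\to0$, the left side tends to $\bar\Theta$ by Eq. (11). Since $|\ln(F/\bar F)|\le2\,{\rm Prob}(\delta>1/2)$, we obtain $|\bar\Theta-\Theta|\le Ce^{-cN}$.

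*Step 2: the true dynamics.* For a configuration of $n\ge1$ particles, put

$$\Phi=n+\sum_{\rm gaps}M(h).$$

After the first adsorption, $\Phi=1+M(L-1)=\bar\Theta L+O(1)$. At jamming, $\Phi=n$.

An adsorption that splits $h$ into $h_1$ and $h_2$ changes $\Phi$ by

$$\Delta=1+M(h_1)+M(h_2)-M(h).$$

This change has three properties:

- It vanishes if the gap is not wide.
- It is bounded by an absolute constant, by Eq. (11).
- Its integral against $\mu_*$ vanishes on each wide gap, by Eq. (10) and $M(\bar\delta)=0$.

Write the bound of Proposition 2 as $pL$, with $p\le1/4$. Then $|\int\Delta\,d\mu|\le CpL$ in every configuration.

Let $L_w$ be the sum of $h+1$ over the wide gaps. While $L_w>\sqrt p\,L$, the total mass of $\mu$ is at least $L_w-pL\ge\sqrt p\,L/2$. The conditional mean of $\Delta$ at the next successful adsorption is then at most $C\sqrt p$ in absolute value. There are at most $L$ adsorptions, so this stage changes $\langle\Phi\rangle$ by at most $C\sqrt p\,L$.

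Once $L_w\le\sqrt p\,L$, at most $\sqrt p\,L$ further particles can land in wide gaps. This stage also changes $\Phi$ by at most $C\sqrt p\,L$. Dividing by $L$ proves Eq. (9). ∎

### B. Expansion at large gravity

Let $\gamma_k(t)=\int_0^ts^ke^{-s}ds$ and $\omega(t)=(1+2t)e^{-2t}F_{BD}(t)$, and define

$$I_1=\int_0^\infty\omega\gamma_1\,dt,\qquad I_2=\int_0^\infty\omega\gamma_2\,dt,\qquad I_3=\int_0^\infty\omega\gamma_1^2\,dt .$$

**Theorem 2.** *For every allowed withdrawal rule,*

$$\theta_\infty(L,N)=\theta_\infty^{BD}-c_1N^{-2/3}+c_2N^{-4/3}+O(N^{-2}+L^{-1}),\tag{12}$$

*where*

$$c_1=2AI_1,\qquad c_2=BI_2+2A^2I_3-2\left(\tfrac8{15}B-\tfrac73f_0\right)I_1 .$$

*Proof.* Taylor's formula for $e^{-s\delta}$ gives, uniformly in $t$,

$$F(t)/F_{BD}(t)=\exp\left[-2\gamma_1(t)\langle\delta\rangle+\gamma_2(t)\langle\delta^2\rangle+O(\langle\delta^3\rangle)\right].$$

Insert Eqs. (6) and (7) with $d=1$. The $\gamma_k$ are bounded, so we may expand the exponential and integrate against $\omega$. Theorem 1 completes the proof. ∎

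Quadrature by hand (trapezoidal rule with step $1/2$ and Euler–Maclaurin corrections) gives $I_1\approx0.1105$, $I_2\approx0.0746$ and $I_3\approx0.0350$. Hence

$$\theta_\infty\approx0.80865-0.244\,N^{-2/3}+0.283\,N^{-4/3}.$$

These decimals play no role in the proofs. The first correction agrees with Eq. (1). The second has the opposite sign, and is about $8\%$ of the first at $N=60$.

## V. Conclusions

At large gravity, the jamming coverage on a line is determined by a one-particle problem, up to exponentially small terms. Neither more distant neighbors nor the choice of withdrawal time within the allowed range contributes at any algebraic order. This proves the $N^{-2/3}$ law of Ref. [1] for the many-body model, gives its coefficient exactly, and supplies the next term.

Three limitations should be stated. The constants $c$ and $\kappa$ produced by our proof are small, so the error bounds are asymptotic and do not certify accuracy at moderate $N$. If particles are never withdrawn, trapped ones eventually escape to other gaps, and our theorems do not apply. Finally, on a plane we have determined the one-particle distribution but not the coverage, whose expansion remains open.

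## Appendix A: Stream Function and Boundary Layer

Here we prove Proposition 1. The idea is to replace the reflecting condition by a Dirichlet condition, so that a boundary layer expansion can be controlled by the maximum principle.

**1. The stream function.** Let $\varrho=r\cos\alpha$ be the distance from the vertical axis, and $z=r\sin\alpha$. Let $\psi$ be the time-integrated density of particles released on the hemisphere with unit horizontal density. Its current $\vec J=-\nabla\psi-N\psi\hat z$ has zero divergence, and $J_r=\sin\alpha$ at $r=1$. We can therefore define $u(\varrho,z)$ by

$$u_\varrho=d\,\varrho^{d-1}J_z,\qquad u_z=-d\,\varrho^{d-1}J_\varrho,$$

with $u=0$ on the axis. The identity $\partial_\varrho J_z-\partial_zJ_\varrho=NJ_\varrho$ gives

$$u_{\varrho\varrho}-\frac{d-1}\varrho u_\varrho+u_{zz}+Nu_z=0 .$$

On the sphere, $u_\alpha=-d\cos^{d-1}\!\alpha\,\sin\alpha$, so $u=\cos^d\alpha$. On the surface $z=0$ we have $\psi=0$, so $u_z=0$. There $-u_\varrho$ is the probability density of $1+\delta$, and $u(1,0)=1$. Thus

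$$u(r,0)={\rm Prob}(1+\delta>r).$$

The function $f=e^{Nz/2}\psi$ is a decaying solution of $\nabla^2f=N^2f/4$ that vanishes at $z=0$. Comparison with the decaying radial solution, and interior gradient estimates after odd reflection, give $|\vec J|\le C_Ne^{-N(r+z)/2}$ for $r\ge2$. Integrating along arcs from the axis, we get $|u|\le C_N\varrho^de^{-N(r+z)/2}$ there. Only qualitative decay is needed, so the constant $C_N$ may depend on $N$.

**2. Scaled variables.** Put

$$r=e^{\epsilon^2\sigma},\qquad\alpha=\epsilon\tau,\qquad u=\varrho^{(d-1)/2}e^{N(\alpha-z)/2}\,W(\sigma,\tau).$$

In the domain $\sigma>0$, $0<\tau<\pi/(2\epsilon)$, the problem becomes exactly

$$\mathcal HW\equiv W_{\sigma\sigma}+W_\tau+\epsilon^2W_{\tau\tau}-qW=0,\qquad q=\frac{e^{2\epsilon^2\sigma}-1}{4\epsilon^2}+\frac{(d^2-1)\epsilon^4}{4\cos^2\epsilon\tau}\ge0,\tag{A1}$$

$$\mathcal BW\equiv-W_\tau+\frac{e^{\epsilon^2\sigma}-1}{2\epsilon^2}\,W=0\quad\text{at }\tau=0 .\tag{A2}$$

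Also, $W$ vanishes on the axis and as $\sigma\to\infty$. With $g(\tau)=e^{-\tau^3/12}$, its value on the sphere is

$$W(0,\tau)=\cos^{(d+1)/2}(\epsilon\tau)\,e^{(\sin\epsilon\tau-\epsilon\tau)/(2\epsilon^3)}=g\left[1+\epsilon^2\left(\frac{\tau^5}{240}-\frac{d+1}4\tau^2\right)\right]+O(\epsilon^4e^{-2\tau}).\tag{A3}$$

The remainder is uniform because the exponent is at most $-\tau^3/14$ throughout the domain.

**3. Leading order.** Let $H=\partial_\sigma^2+\partial_\tau-\sigma/2$, and let $T$ be the first zero of $\sigma+\beta_t$. By the Feynman–Kac formula,

$$V(\sigma,\tau)=\left\langle g(\tau+T)\exp\left[-\frac12\int_0^T(\sigma+\beta_t)\,dt\right]\right\rangle$$

solves $HV=0$ with $V(0,\tau)=g(\tau)$.

At $\tau=0$, integration by parts shows that the quantity averaged is $\exp(\frac12\int_0^Tt\,d\beta_t-\frac14\int_0^Tt^2dt)$. This is the Girsanov density for a drift $t$, as in Ref. [12]. Hence $V(\sigma,0)$ is the probability that $\sigma+\beta_t+t^2/2$ ever vanishes, and so

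$$V(\sigma,0)=G,\qquad V_\tau(\sigma,0)=\tfrac12\sigma G-G'',\qquad G''(0)=-g'(0)=0.\tag{A4}$$

For every $K\ge1$, each derivative of $g$ is $O(e^{-K^2\tau})$ on $\tau\ge0$, and $\langle e^{-K^2T}\rangle=e^{-K\sigma}$. All $\tau$ derivatives of $V$ are therefore $O(e^{-K(\sigma+\tau)})$ for every $K$. The equation $HV=0$ and interpolation extend this bound to all derivatives of $V$.

**4. First correction.** By Eq. (A1), we need a solution of $HV_1=\frac12\sigma^2V-V_{\tau\tau}$ whose boundary value is the $\epsilon^2$ term of Eq. (A3). It is

$$V_1=\frac{\sigma^2}5V_\sigma+\frac{8\sigma}{15}V_{\sigma\tau}-\frac\sigma5V+\frac\tau{15}V_{\tau\tau}+\left(d+\frac{13}{15}\right)V_\tau .\tag{A5}$$

The equation is checked with the following consequences of $HV=0$:

$$H(\sigma^2V_\sigma)=2V_\sigma+\tfrac52\sigma^2V-4\sigma V_\tau,\qquad H(\sigma V_{\sigma\tau})=\tfrac32\sigma V_\tau-2V_{\tau\tau},$$

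$$H(\sigma V)=2V_\sigma,\qquad H(\tau V_{\tau\tau})=V_{\tau\tau},\qquad HV_\tau=0 .$$

The boundary value follows from $g'=-\tau^2g/4$ and $g''=(\tau^4/16-\tau/2)g$.

Condition (A2) requires a thinner layer at the surface. We take

$$W_a=\chi(\epsilon\tau)\left[V+\epsilon^2V_1-\epsilon^2G''(\sigma)e^{-\tau/\epsilon^2}\right],$$

where $\chi$ is smooth, equal to one on $[0,\pi/4]$ and zero beyond $\pi/3$.

**5. Error bound.** Let $b_1=e^{-\sigma-2\tau}$ and $b_2=e^{-\sigma-\tau/(2\epsilon^2)}$. The operator $\partial_\tau+\epsilon^2\partial_\tau^2$ annihilates $e^{-\tau/\epsilon^2}$. By Eq. (A4), the terms of order one in $\mathcal BW_a$ cancel, and the thin layer vanishes at $\sigma=0$. Derivatives of $\chi$ occur only for $\tau\ge\pi/(4\epsilon)$, where the decay of $V$ makes them negligible. Consequently,

$$|\mathcal HW_a|\le C(\epsilon^4b_1+\epsilon^2b_2),\qquad|\mathcal BW_a|\le C\epsilon^2e^{-\sigma},\qquad|W-W_a|_{\sigma=0}\le C\epsilon^4e^{-2\tau}.$$

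For small $\epsilon$, direct differentiation gives

$$\mathcal Hb_1\le-\frac{b_1}2,\qquad\mathcal Hb_2\le-\frac{b_2}{5\epsilon^2},\qquad\mathcal Bb_1\ge0,\qquad\mathcal Bb_2\ge\frac{e^{-\sigma}}{2\epsilon^2}.$$

For a sufficiently large constant $C'$, both functions

$$D=C'\epsilon^4(b_1+b_2)\pm(W-W_a)$$

then satisfy $\mathcal HD<0$ and $\mathcal BD>0$. They are nonnegative on the sphere and on the axis, and tend to zero as $\sigma\to\infty$. A negative minimum in the interior would give $\mathcal HD\ge0$, and one at $\tau=0$ would give $\mathcal BD\le0$. Hence $D\ge0$, and

$$|W-W_a|\le2C'\epsilon^4e^{-\sigma}.$$

Finally, $u(r,0)=e^{(d-1)\epsilon^2\sigma/2}W(\sigma,0)$. This yields Eq. (5) with

$$G_1=V_1(\sigma,0)-G''+\tfrac12(d-1)\sigma G .$$

Substituting Eq. (A4) in Eq. (A5) gives the stated form of $G_1$. ∎

## Appendix B: Trajectories at Large Gravity

Here we prove the Lemma. Let $Q$ be the event that $|\vec w_t-\vec w_s|\le0.01$ whenever $0\le s\le t\le e^{\kappa N}$ and $t-s\le3/N$.

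By the reflection principle, the oscillation of $\vec w$ exceeds $0.01$ in a given window of length $6/N$ with probability at most $Ce^{-c_0N}$. It suffices to examine $O(Ne^{\kappa N})$ such windows. Choosing $\kappa=c_0/2$ gives the required probability for $Q$.

**(a)** A maximal interval without contact begins at height at most one. If it lasted a time $3/N$, the particle would fall by at least $2.99$ and would already have adsorbed. So the interval is shorter than $3/N$, and the definition of $Q$ gives (a).

**(b)** Suppose that the height is $0.9$ at time $s$, is $1$ at time $t$, and lies strictly between these values in the meantime. By (a), there is a contact in $[s,t]$, and all these contacts are with one circle. Let $y$ be the horizontal coordinate measured from its center. Then $|y|\le0.45$ on $[s,t]$, and

$$dy=dw_1+y\,d\Lambda,\qquad dz=-N\,dt+dw_2+z\,d\Lambda .$$

The first contact, at a time $s'$, has height at most $0.91$. By symmetry we may assume $y(s')>0.41$. Put $t'=\min(t,s'+3/N)$.

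Reflection increases $y$ while $y>0$, so $y\ge0.40$ on $[s',t']$. All contacts in this interval are then below height $0.92$, and $z<0.93$ by (a). Hence $t'<t$, which means $t'=s'+3/N$.

The equation for $z$ now gives $\Lambda(t')-\Lambda(s')>2.9$. The equation for $y$ gives $y(t')>0.41+0.4\times2.9-0.01>1.5$. This contradicts $|y|\le0.45$.

**(c)** Let $\varphi\in[-\pi/2,\pi/2]$ be the angle from the vertical, and put $v(\varphi)=(\varphi^2+4/N)^{-1/2}$. Radial reflection does not change $v$. With $\nu=N\varphi^2/4$, the inequalities $r\ge1$ and $|\sin\varphi|\ge2|\varphi|/\pi$ give

$$r^2(\nabla^2-N\partial_z)v=v''+Nr\sin\varphi\;v'\le N\left[\frac{2\nu-1}{4(1+\nu)^2}-\frac2\pi\frac\nu{1+\nu}\right]v\le-\frac N{20}\,v .$$

So $e^{Nt/80}v(\varphi_t)$ is a supermartingale until the particle adsorbs or reaches $r=2$. Since $\max v/\min v\le C\sqrt N$, the probability that neither happens by time $1/2$ is at most $C\sqrt Ne^{-N/160}$. On $Q$, part (a) prevents the particle from reaching $r=2$. ∎
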